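\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\n}{{\vec n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Root Asymptotics in Angelesco Systems with Arbitrary Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_1,\dots,\mu_d$ be positive measures on disjoint real intervals. We determine the
asymptotic zero distribution of their multiple orthogonal polynomials of both types, with no
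regularity assumption on the measures. It minimizes a convex functional built from the zeros
and the leading coefficients of the ordinary orthogonal polynomials of each $\mu_i$. The
dependence on these data is uniform in the multi-index and in the measures. In particular,
root asymptotics holds in the whole table as soon as it holds on the coordinate axes. The
Gonchar--Rakhmanov equilibrium conditions then acquire a new term, which contains the Lyapunov
exponent and vanishes for regular measures. We deduce the weak limits of the nearest-neighbor
recurrence coefficients, and the Euler-scale limit of the semi-infinite Toda lattice for bounded
initial data that need be neither slowly varying nor random.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Multiple orthogonal polynomials}

Fix pairwise disjoint compact real intervals $\Delta_1<\dots<\Delta_d$. By an
\emph{orthogonality measure} on an interval we mean a finite positive Borel measure whose support
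is an infinite subset of that interval. An \emph{Angelesco system} is a vector
$(\mu_1,\dots,\mu_d)$ in which $\mu_i$ is an orthogonality measure on $\Delta_i$.

For $\n\in\Z_+^d$ we write $n:=n_1+\dots+n_d$. The type II polynomial $P_\n$ is the monic
polynomial of degree $n$ such that
\begin{equation}\label{typeII}
\int x^kP_\n(x)\dd\mu_i(x)=0,\qquad 0\le k<n_i,\quad 1\le i\le d .
\end{equation}
It exists and is unique, and $P_\n=P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic of degree
$n_i$ with all its zeros in $\Delta_i$ \cite{Ang}. The type I polynomials $A^{(i)}_\n$,
$\deg A_\n^{(i)}<n_i$, are determined by
\[
\sum_{i=1}^d\int x^kA^{(i)}_\n(x)\dd\mu_i(x)=\delta_{k,n-1},\qquad 0\le k<n .
\]
With $\vec e_1,\dots,\vec e_d$ the coordinate vectors, put
\[
h_{\n,i}:=\int x^{n_i}P_\n(x)\dd\mu_i(x),\qquad \widehat A_{\n,i}:=h_{\n,i}A^{(i)}_{\n+\vec e_i}.
\]
Then $\widehat A_{\n,i}$ is monic of degree $n_i$, see \cite[Section~1.1]{Ya25}. Neighboring
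type II polynomials are linked by the recurrences \cite{VA}
\begin{equation}\label{rec}
xP_\n=P_{\n+\vec e_j}+b_{\n,j}P_\n+\sum_{i=1}^da_{\n,i}P_{\n-\vec e_i},\qquad 1\le j\le d .
\end{equation}
The \emph{Angelesco ensemble} \cite{Ku} consists of random sets $X_i\subset\Delta_i$ of $n_i$
points each, whose density with respect to $\prod_i\mu_i^{\otimes n_i}$ is proportional to
\[
\prod_i\prod_{\{x,y\}\subset X_i}(x-y)^2\ \prod_{i<j}\ \prod_{x\in X_i,\,y\in X_j}|x-y| .
\]

We identify finite sets with their counting measures, and $Z(p)$ is the counting measure of the
zeros of a polynomial $p$. For signed measures we set
\[
V^\tau(z):=-\int\log|z-x|\dd\tau(x),\qquad I(\tau,\tau'):=\int V^\tau\dd\tau',\qquad
I(\tau):=I(\tau,\tau).
\]
Finally, $\|\tau\|_*$ is the supremum of $\int f\dd\tau$ over $1$-Lipschitz functions with
$|f|\le1$. This norm metrizes weak$^*$ convergence of positive measures on a compact interval.

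\subsection{Angelesco systems}

The asymptotic theory starts with Gonchar and Rakhmanov \cite{GR}. They assumed that $\mu_i'>0$
a.e.\ on $\Delta_i$ and $n_i/n\to c_i>0$. They proved that $Z(P_{\n,i})/n\to\omega_i$, where the
measures $\omega_i$ have masses $c_i$ and, with $\omega=\sum_i\omega_i$,
\begin{equation}\label{GRcond}
V^{\omega_i}+V^{\omega}=l_i\ \text{ on }\supp\omega_i,\qquad
V^{\omega_i}+V^{\omega}\ge l_i\ \text{ on }\Delta_i .
\end{equation}
For ensembles with Bernstein--Markov measures see \cite{BLW}. Strong asymptotics is known for
analytic and Fisher--Hartwig weights \cite{Ya16,ADY21} and under Szeg\H o conditions
\cite{Ap,ADY24}, see also \cite{DY}. For two analytic weights, Yattselev \cite{Ya25} made it
uniform in the multi-index and derived differential equations for the limits of $a_{\n,i}$ and
$b_{\n,i}$.

All these results concern measures that are regular in the sense of Stahl and Totik \cite{ST}.
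Many natural measures are not, the spectral measures of the Anderson model among them.
On the other hand, the table $\{P_\n\}$ is always determined by its $d$ coordinate axes, which
carry the ordinary orthogonal polynomials of the $\mu_i$. So one may ask how the asymptotics on
the axes determines the asymptotics inside. Aptekarev and Kozhan \cite{AK} studied this boundary
value problem assuming that the recurrence coefficients converge. We solve it, at the level of
root asymptotics, for all Angelesco systems.

\subsection{Ordinary orthogonal polynomials}

Let $\mu$ be an orthogonality measure on an interval $\Delta$. Its orthonormal polynomials
$p_k(z)=p_k(z;\mu)=\kappa_kz^k+\cdots$, $\kappa_k>0$, satisfy
\[
xp_k=\alpha_{k+1}p_{k+1}+\beta_kp_k+\alpha_kp_{k-1},\qquad \alpha_k=\kappa_{k-1}/\kappa_k,\quad
\alpha_0=0 .
\]
Let $J$ be the corresponding Jacobi matrix. We say that $\mu$ \emph{has root asymptotics} if a
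finite limit
\begin{equation}\label{root}
\gamma(z)=\lim_{k\to\infty}k^{-1}\log|p_k(z)|
\end{equation}
exists for all $z\in\C\setminus\Delta$. Equivalently, $Z(p_k)/k$ tends to a probability measure
$\nu$, the \emph{density of states}, and $k^{-1}\log\kappa_k$ tends to a finite $\Lambda$. Then
$\gamma=\Lambda-V^\nu$, and this formula defines the \emph{Lyapunov exponent} $\gamma$ on all of
$\C$. It is non-negative, and bounded on $\Delta$, see Lemma~\ref{lem:profile}.

\subsection{Profiles}

If the limit \eqref{root} does not exist, we use the following substitute. Let $n\to\infty$ along
a sequence. For each $n$ take an orthogonality measure $\mu$ on $\Delta$, which may depend on
$n$, and an integer $m\ge0$, with $m/n\to c<\infty$. We say that the sequence $(\mu,m)$
\emph{has a profile} if the limits
\begin{equation}\label{profile}
\nu_s:=\lim\frac{Z(p_{\lfloor sn\rfloor})}n,\qquad
\lambda(s):=\lim\frac1n\log\frac{\kappa_{\lfloor sn\rfloor}}{\kappa_m}\in[-\infty,\infty]
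\end{equation}
exist for a.e.\ $s>0$. \emph{Every sequence has a subsequence with a profile}, see
Lemma~\ref{lem:profile}.

By the same lemma, $\nu_s$ is defined for all $s\ge0$, has mass $s$, and increases with $s$.
Hence there is a measure $M$ on $\Delta\times(0,\infty)$ with $M(B\times(0,s])=\nu_s(B)$. Its
second marginal is the Lebesgue measure. Put
\[
G(s,z):=\begin{cases}\lambda(s)-V^{\nu_s-\nu_c}(z),&\lambda(s)\text{ finite},\\
\lambda(s),&\lambda(s)=\pm\infty .\end{cases}
\]
Off $\Delta$ this is the locally uniform limit of $n^{-1}\log|p_{\lfloor sn\rfloor}/p_m|$.

A Borel function $\theta:\Delta\times(0,\infty)\to[0,1]$ is \emph{admissible} if
$\int\theta\dd M=c$ and there are $0\le s_0\le c\le s_1<\infty$ such that
\[
\theta=1\text{ for }s\le s_0,\qquad \theta=0\text{ for }s>s_1,\qquad
\lambda\text{ is bounded on }(s_0,s_1).
\]
Its \emph{projection} is the measure $B\mapsto\int_{B\times(0,\infty)}\theta\dd M$ on $\Delta$.
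Informally, $M$ counts eigenvalues $x$ of $J$ located near row $sn$, and $\theta$ says which of
them attract a zero. The polynomial $p_m$ corresponds to $\theta=1_{\{s\le c\}}$.

Given profiles on $\Delta_1,\dots,\Delta_d$ and admissible $\theta_i$ with projections $\omega_i$,
define
\begin{equation}\label{energy}
\mathcal E(\vec\theta\,):=\sum_i\Big(I(\omega_i-\nu_{i,c_i})
+2\int G_i\cdot\big(\theta_i-1_{\{s\le c_i\}}\big)\dd M_i\Big)+\sum_{i<j}I(\omega_i,\omega_j),
\end{equation}
where $\infty\cdot0=0$. All terms are finite by Lemma~\ref{lem:profile}. The associated equilibrium
conditions are that, for some constants $l_i$ and $M_i$-a.e.\ $(x,s)$,
\begin{equation}\label{EL}
2V^{\omega_i-\nu_{i,c_i}}(x)+\sum_{j\ne i}V^{\omega_j}(x)+2G_i(s,x)\
\begin{cases}\le l_i,&\theta_i(x,s)>0,\\ \ge l_i,&\theta_i(x,s)<1.\end{cases}
\end{equation}

\subsection{Main results}

We begin with the case in which the answer takes its simplest form. Write $c(\n):=\n/n$.

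\begin{Theorem}\label{thm:1}
Suppose that each measure $\mu_i$ of an Angelesco system has root asymptotics, with density of
states $\nu_i$ and Lyapunov exponent $\gamma_i$. For every $t\in[0,\infty)^d$ there are unique
non-negative $\sigma_i\in L^\infty(\nu_i)$ such that the measures $\omega_{t,i}:=\sigma_i\nu_i$
have masses $t_i$ and, with $\omega_t:=\sum_i\omega_{t,i}$ and some constants $l_i(t)$,
\begin{equation}\label{main1}
2\gamma_i\sigma_i+V^{\omega_{t,i}}+V^{\omega_t}\
\begin{cases}=l_i(t)&\nu_i\text{-a.e.\ on }\{\sigma_i>0\},\\
\ge l_i(t)&\nu_i\text{-a.e.\ on }\{\sigma_i=0\}.\end{cases}
\end{equation}
As $n\to\infty$, with no restriction on the direction of $\n$,
\begin{equation}\label{main2}
\begin{aligned}
n^{-1}\log|P_{\n,i}(z)|&=-V^{\omega_{c(\n),i}}(z)+o(1),\\
n^{-1}\log|\widehat A_{\n,i}(z)|&=-V^{\omega_{c(\n),i}}(z)+o(1),
\end{aligned}
\end{equation}
locally uniformly in $\C\setminus\Delta_i$. If $n_i/n$ stays away from $0$, then also
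\begin{equation}\label{main3}
n^{-1}\log|h_{\n,i}|=-l_i(c(\n))+o(1).
\end{equation}
\end{Theorem}

The hypothesis is necessary for the existence of these limits, because it is the case
$\n=k\vec e_i$ of \eqref{main2} and \eqref{main3}.

\begin{Remark}
If $\mu_i'>0$ a.e.\ on $\Delta_i$, then $\nu_i$ is the arcsine distribution and $\gamma_i=0$ on
$\Delta_i$, so \eqref{main1} becomes \eqref{GRcond}. The theorem also applies, almost surely, to
bounded ergodic Jacobi matrices with $\E\log\alpha_1>-\infty$, see \cite{Si07}. For the Anderson
model $\gamma_i>0$ everywhere, so the new term is present at every point where $\sigma_i>0$.
\end{Remark}

\begin{Remark}
The supports and the densities of states alone do not determine the limit. Fix $\eta>0$. Let
$\mu_1$ have $\beta_k=0$ and $\alpha_k=1$, except that $\alpha_{j^2}=e^{-2\eta j}$. Then
$\supp\mu_1=\Delta_1=[-2,2]$ and $\nu_1$ is the arcsine distribution, but $\gamma_1=\eta$ on
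$\Delta_1$. Let $d=2$, $t_1,t_2>0$, and let $\mu_2$ be the Lebesgue measure on $\Delta_2$.

The first component of the solution of \eqref{GRcond} is supported by an interval $[-2,b]$. Its
density is positive inside and behaves like $(b-x)^{\pm1/2}$ at $b$ \cite[Section~2]{ADY24}. If
this solution also satisfied \eqref{main1}, then $\sigma_1$ would be constant on $[-2,b]$. The
behavior at $b$ excludes this for $b<2$. For $b=2$ it would make $V^{\omega_2}$ constant on
$\Delta_1$, which is impossible. So the two limits differ.
\end{Remark}

The general result reads as follows.

\begin{Theorem}\label{thm:2}
Let $\n$ run through a sequence with $n\to\infty$ and $n_i/n\to c_i$. For each $\n$ take any
Angelesco system on $\Delta_1,\dots,\Delta_d$, and suppose that each sequence $(\mu_i,n_i)$ has a
profile. Then the following holds.
\begin{enumerate}
\item[(a)] Some admissible vector $\vec\theta$ satisfies \eqref{EL}. Every such vector minimizes
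$\mathcal E$, and all minimizers have the same projections $\omega_1,\dots,\omega_d$.
\item[(b)] Both $Z(P_{\n,i})/n$ and $Z(\widehat A_{\n,i})/n$ converge to $\omega_i$.
\item[(c)] For each $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, the Angelesco
ensemble satisfies
\[
\Prob\Big(\max_i\|X_i/n-\omega_i\|_*>\varepsilon\Big)\le e^{-\delta n^2}.
\]
\end{enumerate}
\end{Theorem}

Profiles always exist along subsequences. Thus Theorem~\ref{thm:2} identifies every limit zero
distribution of every Angelesco system. For instance, if $\alpha_k(\mu_i)\to0$, then
$\lambda_i=\pm\infty$ off $c_i$ and $\omega_i=\nu_{i,c_i}$: the other measures do not move the
zeros on $\Delta_i$. The theorem also gives uniformity over all measures.

\begin{Corollary}\label{cor:unif}
For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and the intervals,
with the following property. Let $n\ge1/\delta$, and let two Angelesco systems satisfy
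\[
\big\|Z(p_k(\cdot;\mu_i))-Z(p_k(\cdot;\tilde\mu_i))\big\|_*\le\delta n,\qquad
\big|\log\kappa_k(\mu_i)-\log\kappa_k(\tilde\mu_i)\big|\le\delta n
\]
for all $i$ and all $k\le n/\delta$. Then $\|Z(P_{\n,i})-Z(\tilde P_{\n,i})\|_*\le\varepsilon n$ for
all $i$.
\end{Corollary}

The recurrence coefficients need not converge in this generality, but their local averages do.

\begin{Theorem}\label{thm:3}
In the setting of Theorem~\ref{thm:1}, put $F(t):=\int x\dd\omega_t(x)$. Then, as $k\to\infty$,
\[
b_{\lfloor kt\rfloor,j}\to\partial_jF,\qquad
\log a_{\lfloor kt\rfloor,i}\to-\partial_il_i,\qquad
\log\big|b_{\lfloor kt\rfloor,i}-b_{\lfloor kt\rfloor,j}\big|\to-\partial_jl_i\quad(j\ne i)
\]
as distributions in $t\in(0,\infty)^d$.
\end{Theorem}

\begin{Remark}
The functions $F$ and $l_i$ are homogeneous of degree one. Hence each of them, say $H$, satisfies
$\sum_jt_j\partial_r\partial_jH=0$ for every $r$. For $d=2$ and analytic weights, with
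$t=(c,1-c)$, these identities are the equations
\[
cB_1'+(1-c)B_2'=0,\qquad
c\,\frac{A_1'}{A_1}+(1-c)\frac{B'}{B}=0,\qquad (1-c)\frac{A_2'}{A_2}+c\,\frac{B'}{B}=0
\]
of \cite[Theorem~1.11]{Ya25}. Here $A_i$, $B_i$ are the limits of $a_{\n,i}$, $b_{\n,i}$, and
$B=B_2-B_1$. So these equations persist for all measures with root asymptotics, once $B_i$,
$\log A_i$ and $\log B$ are replaced by the weak limits above.
\end{Remark}

The results above rest on a theorem about a single measure with a varying weight.

\begin{Theorem}\label{thm:4}
Let $(\mu,m)$ have a profile, and let $U$ be real analytic on $\Delta$. Let $w=w_n$ be positive
continuous functions with $-n^{-1}\log w\to U$ uniformly on $\Delta$. Then
$Z(p_m(\cdot;w\mu))/n$ converges to the unique measure $\omega$ that is the projection of an
admissible $\theta$ satisfying, $M$-a.e.\ and for some constant $l$,
\begin{equation}\label{EL1}
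2V^{\omega-\nu_c}(x)+U(x)+2G(s,x)\
\begin{cases}\le l,&\theta(x,s)>0,\\ \ge l,&\theta(x,s)<1.\end{cases}
\end{equation}
Every limit point of $(2/n)\log\big(\kappa_m(w\mu)/\kappa_m(\mu)\big)$ is such a constant, for a
suitable $\theta$.
\end{Theorem}

The Toda flow
\[
\dot\alpha_k=\alpha_k(\beta_k-\beta_{k-1})/2,\qquad \dot\beta_k=\alpha_{k+1}^2-\alpha_k^2
\]
on bounded semi-infinite Jacobi matrices multiplies the spectral measure by $e^{tx}$, up to
normalization \cite{Be}. Thus Theorem~\ref{thm:4} gives its limit on the Euler scale.

\begin{Corollary}\label{cor:toda}
Let $J_n(t)$ be bounded solutions of the Toda lattice with $\sup_n\|J_n(0)\|<\infty$. Suppose that
\[
\frac1n\sum_{k<sn}\big[J_n(0)^r\big]_{kk}\qquad\text{and}\qquad
\frac1n\sum_{1\le k\le sn}\log\alpha_k(0)
\]
have finite limits for all $s>0$ and all integers $r\ge1$. Then, for all $t\in\R$, $c>0$ and
$r\ge1$,
\[
\frac1n\sum_{k<cn}\big[J_n(nt)^r\big]_{kk}\to\int x^r\dd\omega(x),
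\]
where $\omega$ solves \eqref{EL1} with $U(x)=-tx$ and the profile of the initial data.
\end{Corollary}

So the macroscopic distribution of the conserved quantities at time $0$ determines their
distribution at time $nt$, whatever the microscopic state is.

\begin{Remark}
Equations of this kind are known in other settings. Integral equations with a diagonal term, as in
\eqref{main1}, describe soliton gases \cite{El}, and Kuijlaars and Tovbis \cite{KT} treated them by
energy minimization. Conditions \eqref{EL1} have the form of the solution by characteristics
proposed in generalized hydrodynamics \cite{DSY,Sp}. Rigorous results for the Toda lattice include
\cite{DM} for slowly varying data and \cite{Ag} for thermal equilibrium. For varying discrete
measures, Rakhmanov \cite{Ra} replaced the classical equilibrium problem by a constrained one. We
know of no earlier result of this type that is valid for all measures. Our theorems give neither
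rates nor strong asymptotics, and they use the positivity of the measures.
\end{Remark}

The proof compares the weighted polynomial with every unweighted one. We take two independent
orthogonal polynomial ensembles and exchange their particles on a set, a device familiar from
statistical mechanics. The measure $\mu$ cancels from the resulting inequality, which in the limit
becomes a pointwise comparison principle. Recovering an unknown limit problem from a family of its
solutions is an idea from the homogenization of perforated domains \cite{CM,DG}.

\section{Orthogonal polynomials and their ensembles}

An affine change of the variable preserves $G$ and $\gamma$. It shifts the potentials in
\eqref{main1} and the logarithms in \eqref{main2}, \eqref{main3} by matching constants. We
therefore assume from now on that all intervals lie in one interval of length $1$. In particular,
$\log(1/|x-y|)\ge0$ on them.

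\subsection{Elementary estimates}

Put $h_k:=\kappa_k^{-2}$, $D_k:=h_0\cdots h_{k-1}$ with $D_0=1$, and
$K_m(x,y):=\sum_{k<m}p_k(x)p_k(y)$. We write $K_m\mu$ for the measure $K_m(x,x)\dd\mu(x)$.

\begin{Lemma}\label{lem:basic}
Let $\mu$ be an orthogonality measure on $\Delta$.
\begin{enumerate}
\item[(a)] We have $\alpha_k\le1$, and $D_kh_m^{-k}\le D_mh_m^{-m}$ for all $k,m\ge0$.
\item[(b)] If $k<m$ and $z\notin\Delta$, then $|p_k(z)|\le|p_m(z)|/\dist(z,\Delta)$.
\item[(c)] For each polynomial $f$,
\[
\Big|\int f\dd\big(K_m\mu-Z(p_m)\big)\Big|\le2\deg f\cdot\max_\Delta|f| .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For any $x_0\in\Delta$ we have $\alpha_k=\int(x-x_0)p_kp_{k-1}\dd\mu\le1$. So $h_k$ is
non-increasing, which gives (a).

Let $J^{(m)}$ be the upper left $m\times m$ block of $J$. Its eigenvalues are the zeros of $p_m$.
The matrix $z-J^{(m)}$ sends $(p_0(z),\dots,p_{m-1}(z))$ to $(0,\dots,0,\alpha_mp_m(z))$, and (b)
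follows.

The integral in (c) is $\sum_{k<m}\big([f(J)]_{kk}-[f(J^{(m)})]_{kk}\big)$. The terms with
$k<m-\deg f$ vanish, and each of the others is at most $2\max_\Delta|f|$ in modulus.
\end{proof}

By (c) and the Weierstrass theorem,
\begin{equation}\label{KZ}
\|K_m\mu-Z(p_m)\|_*=o(n)\qquad\text{uniformly in $\mu$ and in $m=O(n)$.}
\end{equation}

\subsection{Concentration}

The \emph{$m$-point ensemble} of $\mu$ is the random $m$-point set $X$ with law
\[
\frac1{m!\,D_m}\prod_{j<k}(x_j-x_k)^2\dd\mu(x_1)\cdots\dd\mu(x_m).
\]
It is determinantal with kernel $K_m$. The next lemma is close to results in \cite{Si09,BD}.

\begin{Lemma}\label{lem:conc}
Given $\varepsilon,C>0$, there are $\delta>0$ and $n_0$ such that
\[
\Prob\big(\|X-Z(p_m)\|_*>\varepsilon n\big)\le e^{-\delta n^2}
\]
for all $n\ge n_0$, all $m\le Cn$, and all orthogonality measures $\mu$ on $\Delta$. Consequently,
if $m=O(n)$ and $\sup_\Delta|\log w|=o(n)$, then
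\[
\big\|Z(p_m(\cdot;w\mu))-Z(p_m(\cdot;\mu))\big\|_*=o(n).
\]
\end{Lemma}

\begin{proof}
Let $f$ be a real polynomial and $L:=\max_\Delta|f'|$. The mean of $\int f\dd X$ is
$\int f\dd(K_m\mu)$. By the Christoffel--Darboux formula its variance is
\[
\frac12\iint(f(x)-f(y))^2K_m(x,y)^2\dd\mu(x)\dd\mu(y)\le\alpha_m^2L^2\le L^2 .
\]
This bound holds for every measure, in particular for $e^{uf}\mu$ with $u\in\R$. Hence the second
derivative of $u\mapsto\log\E\exp(u\int f\dd X)$ is at most $L^2$ everywhere. Therefore
$\int f\dd X$ deviates from its mean by more than $r$ with probability at most
$2e^{-r^2/(2L^2)}$. Finitely many polynomials approximate all test functions of $\|\cdot\|_*$ to any
prescribed accuracy. Together with \eqref{KZ} this proves the first claim.

The ensemble of $w\mu$ has density at most $\exp(2m\sup|\log w|)=e^{o(n^2)}$ with respect to the
ensemble of $\mu$. So, with probability tending to one, it lies within $\varepsilon n$ of both zero
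counting measures. This gives the second claim.
\end{proof}

\subsection{Properties of profiles}

Let $g_\Delta$ be the Green function of $\overline\C\setminus\Delta$ with pole at infinity.

\begin{Lemma}\label{lem:profile}
Every sequence $(\mu,m)$ with $m/n\to c$ has a subsequence with a profile. For any profile, the
first limit in \eqref{profile} exists for all $s\ge0$, the measure $\nu_s$ has mass $s$ and
increases with $s$, and $\lambda$ is non-decreasing. Moreover, there is a set
$\cS\subset(0,\infty)$ of full measure on which \eqref{profile} holds and which has the following
properties.
\begin{enumerate}
\item[(a)] For each $z\in\C$, the function $G(\cdot,z):\cS\to[-\infty,\infty]$ is continuous and
non-decreasing. It is non-positive for $s<c$ and non-negative for $s>c$.
\item[(b)] If $s\in\cS$ and $\lambda(s)$ is finite, then $V^{|\nu_s-\nu_c|}\le|\lambda(s)|$ and
$|G(s,\cdot)|\le|\lambda(s)|$ on $\Delta$.
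\item[(c)] If $s\in\cS$ and $s>c$, then $G(s,z)\ge(s-c)g_\Delta(z)$ for $z\notin\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{KZ}, $Z(p_{\lfloor sn\rfloor})/n$ has the same limits as $K_{\lfloor sn\rfloor}\mu/n$. The
latter measure increases with $s$ and has mass $\lfloor sn\rfloor/n$. So convergence for a dense set
of $s$ implies convergence for all $s$, and also $Z(p_m)/n\to\nu_c$. By
Lemma~\ref{lem:basic}(a), $\kappa_k$ is non-decreasing. A diagonal argument and Helly's theorem now
give the first assertions.

Let $\cS$ be the set where \eqref{profile} holds, with countably many points removed: the point
$c$, the discontinuities of $\lambda$, and the endpoints of the interval where $\lambda$ is finite.
For $z\notin\Delta$, the monotonicity and the signs in (a) follow from Lemma~\ref{lem:basic}(b). They
pass to $x\in\Delta$ because $V^\varrho(x+iy)\uparrow V^\varrho(x)$ as $y\downarrow0$ for every
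positive measure $\varrho$ on $\Delta$. The signs give (b).

By (b), $\log|z-x|$ is $M$-integrable over every closed strip in which $\lambda$ is finite. Since
$M(\Delta\times\{s\})=0$, the potential $V^{\nu_s-\nu_c}(z)$ is continuous in $s$ there. This
completes (a).

If $\lambda(s)$ is finite, then $G(s,\cdot)-(s-c)g_\Delta$ is harmonic in
$\overline\C\setminus\Delta$ and has non-negative lower limits on $\Delta$. This proves (c), which
is trivial for $\lambda(s)=\infty$.
\end{proof}

For an admissible $\theta$, part (b) and monotone convergence show that $\nu_{s_1}-\nu_{s_0}$ has a
bounded potential on $\Delta$. This measure dominates $|\omega-\nu_c|$. Also, $G$ is bounded on the
strip $s_0<s<s_1$.

\section{Exchange inequality}

\subsection{Finite ensembles}

Let $w,w'$ be positive continuous functions on $\Delta$, and let $m,m'\ge0$. Let $X$ be the
$m$-point ensemble of $w\mu$, and let $X'$ be an independent $m'$-point ensemble of $w'\mu$. Put
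\[
T:=X-X',\qquad h:=h_m(w\mu),\qquad h':=h_{m'}(w'\mu).
\]
For a Lipschitz function $\varphi:\Delta\to[0,1]$, the kernel
\[
k_\varphi(x,y):=|\varphi(x)-\varphi(y)|\log\frac1{|x-y|},\qquad k_\varphi(x,x):=0,
\]
is continuous on $\Delta^2$.

\begin{Lemma}\label{lem:exchange}
For every such $\varphi$,
\[
\E\left[\int\varphi\log\frac{w'h}{wh'}\dd T+\iint k_\varphi\dd T\dd T\right]\le\log(m+m'+1).
\]
\end{Lemma}

\begin{proof}
On the space of finite multisets in $\Delta$ consider the measure
$\mathcal L:=\sum_{k\ge0}\mu^{\otimes k}/k!$. For a Borel set $A\subset\Delta$, split a multiset $Y$
into its parts $Y_A$ and $Y_{A^c}$. By the binomial theorem this represents $\mathcal L$ as the
product of the analogous measures for $\mu|_A$ and $\mu|_{A^c}$. Therefore the involution
\[
(X,X')\mapsto(Y,Y'):=\big(X'_A+X_{A^c},\ X_A+X'_{A^c}\big)
\]
preserves $\mathcal L\otimes\mathcal L$. It also preserves the total number of points.

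For $Y=\{y_1,\dots,y_k\}$ let
\[
W(Y):=\prod_{a<b}(y_a-y_b)^2\prod_a\frac{w(y_a)}h,
\]
and define $W'$ in the same way from $w'$ and $h'$. The integral of $W$ over the $k$-point multisets
equals $D_k(w\mu)h^{-k}$. By Lemma~\ref{lem:basic}(a) it is largest for $k=m$. The same holds for
$W'$ and $m'$.

The law of $(X,X')$ is the normalized restriction of $W\mathcal L\otimes W'\mathcal L$ to the pairs
of sizes $(m,m')$. The pair $(Y,Y')$ has one of $m+m'+1$ possible pairs of sizes. Changing variables
by the involution, we obtain
\begin{equation}\label{ER}
\E R_A\le m+m'+1,\qquad R_A:=\frac{W(Y)W'(Y')}{W(X)W'(X')} .
\end{equation}

Almost surely neither $X$ nor $X'$ has repeated points. In $R_A$, the factors coming from two points
of $A$ cancel, and so do those coming from two points of $A^c$. What remains is
\[
\log R_A=\int_A\log\frac{w'h}{wh'}\dd T+2\iint_{A\times A^c}\log\frac1{|x-y|}\dd T(x)\dd T(y).
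\]
Now take $A=\{\varphi>u\}$, with $u$ uniform on $[0,1]$ and independent of $(X,X')$. The event
$x\in A$ has probability $\varphi(x)$. The event $x\in A$, $y\notin A$ has probability
$(\varphi(x)-\varphi(y))_+$. Since $k_\varphi$ is bounded, $\log R_A$ is integrable. By symmetry in
$x$ and $y$, its expectation is the left-hand side of the claim. Jensen's inequality and \eqref{ER}
finish the proof.
\end{proof}

\subsection{Comparison principle}

Now let all the data depend on $n$, with $m,m'=O(n)$.

\begin{Lemma}\label{lem:comp}
Suppose that
\[
Z(p_m(\cdot;w\mu))/n\to\omega,\qquad Z(p_{m'}(\cdot;w'\mu))/n\to\omega',
\]
and that $n^{-1}\log\big(w'h/(wh')\big)\to f$ uniformly on $\Delta$. Put $\tau:=\omega-\omega'$, and
assume that $V^{|\tau|}$ is bounded on $\Delta$. Then the signed measure $(f+2V^\tau)\tau$ is
non-positive.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:conc}, $X/n\to\omega$ and $X'/n\to\omega'$ in probability. Their masses are
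bounded and $k_\varphi$ is continuous. Dividing the inequality of Lemma~\ref{lem:exchange} by $n^2$,
we get
\begin{equation}\label{star}
\int\varphi f\dd\tau+\iint k_\varphi\dd\tau\dd\tau\le0
\end{equation}
for every Lipschitz $\varphi:\Delta\to[0,1]$.

Fix a Lipschitz $\psi:\Delta\to[0,1]$ and $\varepsilon>0$, and let
\[
\varphi_b(x):=\psi(x)\big(1-|x-b|/\varepsilon\big)_+,\qquad b\in\R .
\]
Then $\varepsilon^{-1}\int\varphi_b(x)\dd b=\psi(x)$. The function
$\varepsilon^{-1}\int\min\{\varphi_b(x),\varphi_b(y)\}\dd b$ takes values in $[0,1]$ and vanishes for
$|x-y|\ge2\varepsilon$. Apply \eqref{star} to $\varphi_b$, use $|p-q|=p+q-2\min\{p,q\}$, and
integrate against $\varepsilon^{-1}\dd b$. Fubini's theorem applies because $I(|\tau|)<\infty$. The
result is
\[
\int\psi\,(f+2V^\tau)\dd\tau\le2\iint_{|x-y|<2\varepsilon}\log\frac1{|x-y|}\dd|\tau|(x)\dd|\tau|(y).
\]
The right-hand side tends to $0$ with $\varepsilon$, again because $I(|\tau|)<\infty$. Since $\psi$
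is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:4}}

\subsection{Uniqueness}

The following lemma covers both the scalar and the vector problem.

\begin{Lemma}\label{lem:unique}
Let an admissible vector $\vec\theta$ satisfy \eqref{EL}. Then every admissible $\vec\theta'$, with
projections $\omega_i'$, satisfies $\mathcal E(\vec\theta')\ge\mathcal E(\vec\theta\,)$, and equality
implies $\omega_i'=\omega_i$ for all $i$. The same holds for $d=1$ and \eqref{EL1}, with
$\int U\dd\omega$ added to $\mathcal E$.
\end{Lemma}

\begin{proof}
Put $\tau_i:=\omega_i'-\omega_i$, and let $\Phi_i$ be the left-hand side of \eqref{EL}. Each $\tau_i$
has mass zero, and $|\tau_i|$ has a bounded potential. The function $\theta_i'-\theta_i$ vanishes
outside a strip on which $G_i$ is bounded. Expanding \eqref{energy}, we find
\[
\mathcal E(\vec\theta')-\mathcal E(\vec\theta\,)=\frac12\sum_iI(\tau_i)+\frac12I\Big(\sum_i\tau_i\Big)
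+\sum_i\int(\Phi_i-l_i)(\theta_i'-\theta_i)\dd M_i .
\]
The integrands are non-negative by \eqref{EL}. The energy of a signed measure of mass zero whose
variation has finite energy is non-negative, and it vanishes only for the zero measure
\cite[Lemma~I.1.8]{SaT}. This proves the first claim. The scalar case is identical.
\end{proof}

We turn to the theorem. Replacing $w$ by $e^{-nU}$ does not affect the limits of the zeros, by
Lemma~\ref{lem:conc}. It changes $\log\kappa_m(w\mu)$ by $o(n)$, since $h_m$ is the minimum of the
squared norm over monic polynomials of degree $m$. So we assume that $w=e^{-nU}$, and we write
$q_j:=p_j(\cdot;w\mu)$. The same extremal property gives
\begin{equation}\label{kappa}
\Big|\frac2n\log\frac{\kappa_m(w\mu)}{\kappa_m(\mu)}\Big|\le\max_\Delta|U| .
\end{equation}
Pass to a subsequence along which the expression inside the modulus tends to some $l$ and
$Z(q_m)/n$ tends to some $\omega$. By Lemma~\ref{lem:unique}, it suffices to find an admissible
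$\theta$ with projection $\omega$ that satisfies \eqref{EL1} with this $l$.

\subsection{Two-sided bounds}

\begin{Lemma}\label{lem:bounds}
For $s\in\cS$ we have $\omega\le\nu_s$ if $\lambda(s)=+\infty$, and $\omega\ge\nu_s$ if
$\lambda(s)=-\infty$. Moreover, there are $0\le s_0\le c\le s_1<\infty$ such that $\lambda$ is
bounded on $(s_0,s_1)$ and
\[
\nu_{s_0}\le\omega\le\nu_{s_1}.
\]
\end{Lemma}

\begin{proof}
Choose a contour $\Gamma$ around $\Delta$ such that $U$ is holomorphic on and inside $\Gamma$. Let
$\mathcal P_k$ be the space of polynomials of degree less than $k$. Let $\varrho$ be an orthogonality
measure on $\Delta$, and let $f$ be holomorphic on and inside $\Gamma$. By Hermite's formula, the
error of interpolation of $f$ at the zeros of $p_k(\cdot;\varrho)$ is
\[
\frac{p_k(x;\varrho)}{2\pi i}\oint_\Gamma\frac{f(z)\dd z}{p_k(z;\varrho)(z-x)} .
\]
Since $p_k(\cdot;\varrho)$ has norm one in $L^2(\varrho)$,
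\begin{equation}\label{hermite}
\dist_{L^2(\varrho)}(f,\mathcal P_k)\le C_\Gamma\max_\Gamma\big|f/p_k(\cdot;\varrho)\big| .
\end{equation}

The polynomials $q_m$ and $p_m$ have the same degree $m=O(n)$ and have their zeros in $\Delta$. By
\eqref{kappa}, $\log|q_m/p_m|=O(n)$ on $\Gamma$. Also $\log|w|=O(n)$ on $\Gamma$. Let $s\in\cS$ and
$k:=\lfloor sn\rfloor$. By Lemma~\ref{lem:basic}(b) there is $C_0$, independent of $s$ and $n$, such
that
\begin{align}
\max_\Gamma|w^{1/2}q_j/p_k|&\le e^{C_0n}\max_\Gamma|p_m/p_k|,\qquad j<m,\label{up}\\
\max_\Gamma|w^{-1/2}p_j/q_m|&\le e^{C_0n}\max_\Gamma|p_k/p_m|,\qquad j<k.\label{down}
\end{align}
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $L^2(\mu)$ onto $w^{1/2}\mathcal P_m$ and
$\mathcal P_k$.

Suppose that $\min_\Gamma G(s,\cdot)>C_0$. Then \eqref{up} is exponentially small. By
\eqref{hermite} with $\varrho=\mu$, each of the $m$ orthonormal functions $w^{1/2}q_j$ is exponentially
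close to $\mathcal P_k$. Hence $\|(1-\Pi')\Pi\|_{\rm HS}\to0$ in the Hilbert--Schmidt norm. For
continuous $\varphi\ge0$ it follows that
\[
\|\varphi^{1/2}\Pi\|_{\rm HS}\le\|\varphi^{1/2}\Pi'\Pi\|_{\rm HS}+o(1)
\le\|\varphi^{1/2}\Pi'\|_{\rm HS}+o(1).
\]
By \eqref{KZ}, the squares of the first and last norms, divided by $n$, tend to
$\int\varphi\dd\omega$ and $\int\varphi\dd\nu_s$. So $\omega\le\nu_s$.

Suppose instead that $\max_\Gamma G(s,\cdot)<-C_0$. Then \eqref{down} and \eqref{hermite} with
$\varrho=w\mu$ give $\|(1-\Pi)\Pi'\|_{\rm HS}\to0$. The same argument yields $\omega\ge\nu_s$. In
particular, the first assertion of the lemma holds.

If some $s\in\cS$ with $s>c$ has finite $\lambda(s)$ and $\min_\Gamma G(s,\cdot)>C_0$, take $s_1=s$.
Otherwise, Lemma~\ref{lem:profile}(c) shows that $\lambda(s)=+\infty$ for large $s$. Let $s_1$ be the
infimum of such $s$. Letting $s\downarrow s_1$, we get $\omega\le\nu_{s_1}$. For $c<s<s_1$ we have
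$G(s,\cdot)=\lambda(s)+O(1)$ on $\Gamma$ and $\min_\Gamma G(s,\cdot)\le C_0$, so $\lambda$ is bounded
on $(c,s_1)$.

Likewise, if some $s\in\cS$ with $s<c$ has finite $\lambda(s)$ and $\max_\Gamma G(s,\cdot)<-C_0$, take
$s_0=s$. Otherwise let $s_0$ be the supremum of those $s$ with $\lambda(s)=-\infty$, or $0$ if there
are none. In both cases $\omega\ge\nu_{s_0}$ and $\lambda$ is bounded on $(s_0,c)$.
\end{proof}

\subsection{Comparison with the unweighted polynomials}

By Lemmas~\ref{lem:profile}(b) and~\ref{lem:bounds}, the function
\[
v:=\tfrac12(l-U)-V^{\omega-\nu_c}
\]
is a bounded Borel function on $\Delta$. We claim that, for every $s\in\cS$,
\begin{equation}\label{order}
\omega\ge\nu_s\ \text{ on }\{x:G(s,x)<v(x)\},\qquad
\omega\le\nu_s\ \text{ on }\{x:G(s,x)>v(x)\}.
\end{equation}

For infinite $\lambda(s)$ this is part of Lemma~\ref{lem:bounds}. For finite $\lambda(s)$, apply
Lemma~\ref{lem:comp} with $w'=1$ and $m'=\lfloor sn\rfloor$. Then $\tau=\omega-\nu_s$, and
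\[
|\tau|\le\nu_{\max\{s,s_1\}}-\nu_{\min\{s,s_0\}},
\]
so $|\tau|$ has a bounded potential. Further,
\[
\frac1n\log\frac{w'h}{wh'}=U-\frac2n\log\frac{\kappa_m(w\mu)}{\kappa_m(\mu)}
+\frac2n\log\frac{\kappa_{m'}(\mu)}{\kappa_m(\mu)}\ \to\ f:=U-l+2\lambda(s).
\]
Since $f+2V^\tau=2\big(G(s,\cdot)-v\big)$, the lemma says that
$\big(v-G(s,\cdot)\big)(\omega-\nu_s)\ge0$. This is \eqref{order}.

\subsection{Construction of $\theta$}

Inside $\Delta\times\cS$, which has full $M$-measure, consider the sets
\[
A:=\{G(s,x)<v(x)\}\cup\{s\le s_0\},\qquad B:=\{G(s,x)\le v(x)\}\cap\{s\le s_1\}.
\]
Let $\omega_A$ and $\omega_B$ be the projections to $\Delta$ of $M|_A$ and $M|_B$. We first show that
\begin{equation}\label{AB}
\omega_A\le\omega\le\omega_B .
\end{equation}
Let $\cS_1\subset\cS_2\subset\cdots$ be finite sets whose union is dense in $\cS$. Define
\begin{align*}
s_r^-(x)&:=\max\big(\{s_0\}\cup\{s\in\cS_r:G(s,x)<v(x)\}\big),\\
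s_r^+(x)&:=\min\big(\{s_1\}\cup\{s\in\cS_r:G(s,x)>v(x)\}\big).
\end{align*}
These Borel functions take finitely many values. By \eqref{order} and Lemma~\ref{lem:bounds}, we have
$\omega\ge\nu_s$ on $\{s_r^-=s\}$ and $\omega\le\nu_s$ on $\{s_r^+=s\}$. Thus the projection of $M$
restricted to $\{s\le s_r^-(x)\}$ is at most $\omega$. The projection of $M$ restricted to
$\{s\le s_r^+(x)\}$ is at least $\omega$.

The first sets increase with $r$, and by the continuity of $G(\cdot,x)$ their union contains $A$. The
second sets have finite measure and decrease with $r$. For the same reason their intersection with
$\Delta\times\cS$ shrinks to a subset of $B$. Letting $r\to\infty$ gives \eqref{AB}.

By the monotonicity of $G(\cdot,x)$, the vertical sections $A_x$ and $B_x$ are initial segments of
$\cS$. So one of them contains the other. On the set of $x$ with $B_x\subset A_x$, the projection of
$M|_{A\setminus B}$ is $\omega_A-\omega_B$, which is non-positive by \eqref{AB}. Hence
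$M(A\setminus B)=0$.

By the Radon--Nikodym theorem, $\omega-\omega_A=\rho\,(\omega_B-\omega_A)$ for some Borel function
$\rho:\Delta\to[0,1]$. Set
\[
\theta(x,s):=1_A(x,s)+\rho(x)1_{B\setminus A}(x,s).
\]
Its projection is $\omega$, which has mass $c$. Up to a null set, $\theta=1$ for $s\le s_0$ and
$\theta=0$ for $s>s_1$. So $\theta$ is admissible after a change on that null set. Almost everywhere,
$\theta>0$ implies $(x,s)\in B$ and thus $G\le v$, while $\theta<1$ implies $(x,s)\notin A$ and thus
$G\ge v$. These are conditions \eqref{EL1}, and Theorem~\ref{thm:4} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:toda}}

Let $\mu$ be the spectral measure of $J_n(0)$, and let $m=\lceil cn\rceil$. All these measures lie on
one interval. We have $[J^r]_{kk}=\int x^rp_k^2\dd\mu$ and $\log\kappa_k=-\sum_{j\le k}\log\alpha_j$.
So, by \eqref{KZ}, the hypotheses say that $(\mu,m)$ has a profile. The Jacobi matrix of
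$e^{ntx}\mu$ is $J_n(nt)$. Apply Theorem~\ref{thm:4} with $w=e^{ntx}$, and then \eqref{KZ} once more.
\qed

\section{Proofs of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}}

\subsection{Proof of Theorem~\ref{thm:2}}

Let $Y=(Y_1,\dots,Y_d)$, where $Y_i$ is a multiset of $n_i$ points in $\Delta_i$. Define
\[
w_i^Y(x):=\prod_{j\ne i}\prod_{y\in Y_j}|x-y|,\qquad
Z_i^Y:=Z\big(p_{n_i}(\cdot;w_i^Y\mu_i)\big).
\]

\begin{Lemma}\label{lem:fixed}
Suppose that $\|Y_i-Z_i^Y\|_*=o(n)$ for all $i$ along a subsequence. Then every limit point of
$(Y_1/n,\dots,Y_d/n)$ along it is the vector of projections of an admissible solution of \eqref{EL}.
\end{Lemma}

\begin{proof}
Let $Y_i/n\to\omega_i$ for all $i$. The intervals are disjoint, so $-n^{-1}\log w_i^Y$ converges
uniformly on $\Delta_i$ to $U_i:=\sum_{j\ne i}V^{\omega_j}$, which is real analytic there. Also
$Z_i^Y/n\to\omega_i$. By Theorem~\ref{thm:4}, $\omega_i$ is the projection of an admissible $\theta_i$
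that satisfies \eqref{EL1} with $U=U_i$. Together these conditions are \eqref{EL}.
\end{proof}

\emph{Type II polynomials.} Take $Y_i=Z(P_{\n,i})$. The quotient $P_\n/P_{\n,i}$ has constant sign
on $\Delta_i$, and its modulus is $w_i^Y$. By \eqref{typeII}, $P_{\n,i}$ is the monic orthogonal
polynomial of degree $n_i$ for $w_i^Y\mu_i$. Hence
\begin{equation}\label{hfix}
Y_i=Z_i^Y,\qquad |h_{\n,i}|=\kappa_{n_i}(w_i^Y\mu_i)^{-2}.
\end{equation}
Lemma~\ref{lem:fixed} shows that \eqref{EL} has a solution, and Lemma~\ref{lem:unique} completes (a).
By the uniqueness of the projections, $Z(P_{\n,i})/n\to\omega_i$ along the whole sequence.

\emph{The ensemble.} Fix $\varepsilon>0$. There is $\varepsilon'>0$ such that, for large $n$,
\[
\max_i\|Y_i-Z_i^Y\|_*\le\varepsilon'n\quad\Longrightarrow\quad
\max_i\|Y_i/n-\omega_i\|_*\le\varepsilon .
\]
Otherwise we would get a subsequence contradicting Lemma~\ref{lem:fixed} and (a). Given all $X_j$
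with $j\ne i$, the set $X_i$ is the $n_i$-point ensemble of $w_i^X\mu_i$. Lemma~\ref{lem:conc} is
uniform in the measure, so $\|X_i-Z_i^X\|_*>\varepsilon'n$ has probability at most $e^{-\delta'n^2}$.
Summing over $i$ proves (c).

\emph{Type I polynomials.} We use two standard facts and recall their proofs. The first is
\begin{equation}\label{avg}
\widehat A_{\n,i}(z)=\E\prod_{x\in X_i}(z-x).
\end{equation}
Put $\vec m:=\n+\vec e_i$ and $\mu:=\sum_j\mu_j$. Let $\phi_0,\dots,\phi_n$ be the functions
$x^k1_{\Delta_j}$ with $k<m_j$, and consider
\[
y\mapsto\int\prod_{a<b}(x_b-x_a)\,\det\big[\phi_k(x_1),\dots,\phi_k(x_n),\phi_k(y)\big]_{k=0}^n
\dd\mu(x_1)\cdots\dd\mu(x_n).
\]
This is a linear combination of the $\phi_k$. By antisymmetry it is orthogonal to $y^r$ for $r<n$. So
it is a multiple of $\sum_jA^{(j)}_{\vec m}1_{\Delta_j}$. For $y\in\Delta_i$ the determinant vanishes
unless exactly $n_j$ of the $x_a$ lie in each $\Delta_j$. In that case it is a product of Vandermonde
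determinants. The integral is then a non-zero multiple of the right-hand side of \eqref{avg}. Both
sides of \eqref{avg} are monic, so they agree.

The second fact is that all zeros of $\widehat A_{\n,i}$ lie in $\Delta_i$. Discard the indices with
$m_j=0$, and let $d'$ indices remain. By orthogonality, $\sum_jA^{(j)}_{\vec m}1_{\Delta_j}$ changes
sign at least $n$ times on the union of the intervals. The gaps account for at most $d'-1$ changes,
and $\Delta_j$ for at most $m_j-1$. These bounds add up to $n$, so each of them is attained.

Now let $z\in\R\setminus\Delta_i$. The product in \eqref{avg} has constant sign, and its modulus lies
between $e^{-Cn}$ and $e^{Cn}$. Therefore (c) gives
$n^{-1}\log|\widehat A_{\n,i}(z)|\to-V^{\omega_i}(z)$. Every limit point of $Z(\widehat A_{\n,i})/n$
is carried by $\Delta_i$ and has the same potential as $\omega_i$ on $\R\setminus\Delta_i$. So it
equals $\omega_i$. This completes (b). \qed

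\subsection{Proof of Corollary~\ref{cor:unif}}

If the claim fails for some $\varepsilon$, take counterexamples with $\delta\to0$. Pass to a
subsequence along which $\n/n$ converges and all $(\mu_i,n_i)$ have profiles. By the hypotheses, the
sequences $(\tilde\mu_i,n_i)$ have the same profiles. By Theorem~\ref{thm:2}, $Z(P_{\n,i})/n$ and
$Z(\tilde P_{\n,i})/n$ have the same limit, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:1}}

Conditions \eqref{main1} are homogeneous in $(\sigma,l)$, and the case $t=0$ is trivial. So we may
take $t=c$ with $\sum_ic_i=1$. Consider any sequence of multi-indices with $n\to\infty$ and
$c(\n)\to c$. Then $(\mu_i,n_i)$ has the profile
\[
\nu_{i,s}=s\nu_i,\qquad \lambda_i(s)=(s-c_i)\Lambda_i,\qquad M_i=\nu_i\otimes\mathrm ds,\qquad
G_i(s,x)=(s-c_i)\gamma_i(x).
\]
Since $\gamma_i+V^{\nu_i}=\Lambda_i$, conditions \eqref{EL} become
\begin{equation}\label{ELh}
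2s\gamma_i(x)+V^{\omega_i}(x)+V^{\omega}(x)\
\begin{cases}\le l_i+2c_i\Lambda_i,&\theta_i(x,s)>0,\\
\ge l_i+2c_i\Lambda_i,&\theta_i(x,s)<1.\end{cases}
\end{equation}

Given an admissible solution, put $\sigma_i(x):=\int\theta_i(x,s)\dd s$. This function is bounded,
and $\omega_i=\sigma_i\nu_i$. For each $\varepsilon>0$, we have $\theta_i(x,s)<1$ on a set of
$s\le\sigma_i(x)+\varepsilon$ of positive length. If $\sigma_i(x)>0$, we also have $\theta_i(x,s)>0$
on a set of $s\ge\sigma_i(x)-\varepsilon$ of positive length. As $\gamma_i\ge0$, \eqref{ELh} implies
\eqref{main1} with $l_i(c)=l_i+2c_i\Lambda_i$.

Conversely, if bounded functions $\sigma_i\ge0$ of the right masses satisfy \eqref{main1}, then
$\theta_i=1_{\{s\le\sigma_i(x)\}}$ is admissible and satisfies \eqref{ELh}. Existence and uniqueness
therefore follow from Theorem~\ref{thm:2}(a). If $c_i>0$, then the equality in \eqref{main1} holds on
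a set of positive measure, so $l_i(c)$ is unique as well.

By Theorem~\ref{thm:2}(b), both normalized zero counting measures converge to $\omega_{c,i}$. If
$c_i>0$, then \eqref{hfix}, the last assertion of Theorem~\ref{thm:4}, and the uniqueness of $l_i(c)$
give
\[
-\frac1n\log|h_{\n,i}|=\frac2n\log\frac{\kappa_{n_i}(w_i^Y\mu_i)}{\kappa_{n_i}(\mu_i)}
+\frac2n\log\kappa_{n_i}(\mu_i)\to l_i(c).
\]

These limits hold along \emph{every} sequence with $c(\n)\to c$, and this forces continuity in $c$.
Indeed, let $c^k\to c$. Choose $\n^k$ of size at least $k$ such that $c(\n^k)$ is within $1/k$ of $c^k$
and the normalized zero counting measures are within $1/k$ of $\omega_{c^k,i}$. Then
$c(\n^k)\to c$, whence $\omega_{c^k,i}\to\omega_{c,i}$. The same argument shows that $l_i$ is
continuous where $c_i>0$.

The simplex of directions is compact. So
\[
\|Z(P_{\n,i})/n-\omega_{c(\n),i}\|_*\to0\qquad\text{as }n\to\infty,
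\]
with no restriction on $\n$, and likewise for $\widehat A_{\n,i}$. This gives \eqref{main2}. The same
compactness argument on $\{c_i\ge\varepsilon\}$ gives \eqref{main3}. \qed

\subsection{Proof of Theorem~\ref{thm:3}}

Let $S_\n$ be the sum of the zeros of $P_\n$. Comparing the coefficients of $x^n$ in \eqref{rec}
gives
\[
b_{\n,j}=S_{\n+\vec e_j}-S_\n .
\]
Integrating \eqref{rec} against $x^{n_i-1}\dd\mu_i$ gives $a_{\n,i}=h_{\n,i}/h_{\n-\vec e_i,i}$. This
number is positive, because the sign of $h_{\n,i}$ is $(-1)^{n_{i+1}+\dots+n_d}$. Subtracting two of
the relations \eqref{rec} gives
\[
P_{\n+\vec e_j}-P_{\n+\vec e_i}=(b_{\n,i}-b_{\n,j})P_\n .
\]
Integrating this against $x^{n_i}\dd\mu_i$, we get
$b_{\n,i}-b_{\n,j}=h_{\n+\vec e_j,i}/h_{\n,i}$ for $j\ne i$.

Thus each of the three quantities in the theorem is a first difference of $S_\n$ or of
$\log|h_{\n,i}|$. By Theorem~\ref{thm:1}, homogeneity and continuity,
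\[
k^{-1}S_{\lfloor kt\rfloor}\to F(t),\qquad k^{-1}\log|h_{\lfloor kt\rfloor,i}|\to-l_i(t),
\]
locally uniformly in $(0,\infty)^d$. If $H_k\to H$ locally uniformly, then the difference quotients
$k\big(H_k(t+\vec e_j/k)-H_k(t)\big)$ converge to $\partial_jH$ as distributions, and so do the
backward ones. The theorem follows. \qed

\end{document}
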